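\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts, amssymb}

\theoremstyle{plain}
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}[lema]{Proposition}
\newtheorem{teo}[lema]{Theorem}
\newtheorem{coro}[lema]{Corollary}
\newtheorem*{intro1}{Theorem \ref{gap}}
\newtheorem*{intro2}{Corollary \ref{pairs}}
\newtheorem*{intro3}{Theorem \ref{undec}}
\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[lema]{Definition}
\newtheorem{ej}[lema]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\coind}{\operatorname{coind}}
\newcommand{\conn}{\operatorname{conn}}
\newcommand{\st}{\operatorname{st}}

\begin{document}

\title[The coindex of box complexes of graphs]{The coindex of box complexes of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

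\begin{abstract}
Each of the two box complexes $B(G)$ and $B_0(G)$ of a graph $G$ gives a lower bound for the chromatic number through its coindex. We prove that the gap between these bounds can be arbitrarily large, answering a question stated by Daneshpajouh and Meunier. For every $n\ge 2$ we construct a graph of chromatic number $n+2$ for which the bound given by $B_0(G)$ is exact and the bound given by $B(G)$ is $3$. We determine all the possible pairs of coindices, and we show that no algorithm computes, or even approximates, the coindex of $B(G)$.
\end{abstract}

\maketitle

\section{Introduction}

The topological method for bounding chromatic numbers began with Lov\'asz' solution of the Kneser conjecture \cite{Lov}. In its present form, one associates to a graph $G$ a simplicial complex with a free involution, and the Borsuk--Ulam theorem shows that $G$ needs many colors when a sphere of high dimension maps equivariantly to that complex. The largest dimension of such a sphere is the \textit{coindex} of the complex. Two complexes are commonly used, the \textit{box complexes} $B(G)$ and $B_0(G)$, and they give the inequalities
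\begin{equation}\label{chain}
\chi(G)\ \ge\ \coind(B_0(G))+1\ \ge\ \coind(B(G))+2
\end{equation}
(see \cite{MZ, ST}). Csorba \cite{Cso} proved that $B_0(G)$ is equivariantly homotopy equivalent to the suspension of $B(G)$. For complete graphs and Kneser graphs the three numbers in (\ref{chain}) coincide.

The two bounds do not carry the same information. Simonyi and Tardos \cite{ST} call a graph \textit{topologically $t$-chromatic} if the first bound is at least $t$, and they show that this forces large multicolored complete bipartite subgraphs in every coloring. If the second bound is at least $t$, the graph is called \textit{strongly topologically $t$-chromatic}. Simonyi, Tardos and Vre\'cica \cite{STV} showed that the two notions are different, so the second inequality in (\ref{chain}) can be strict. In their survey on box complexes, Daneshpajouh and Meunier \cite[Section 9.2]{DM} list as open whether the gap can be arbitrarily large. They point out that this would follow from the existence of spaces of coindex $1$ with highly connected suspension, and they suggest looking for such spaces among generalizations of Brieskorn manifolds.

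In this paper we show that these spaces exist, although our examples are not required to be manifolds. For graphs, the conclusion is the following.

\begin{intro1}
Let $n\ge 2$ and $\ell\ge 3$. There exists a graph $G$ with chromatic number $n+2$ and no odd cycle of length at most $\ell$, such that $B_0(G)$ is $\Z_2$-homotopy equivalent to $S^{n+1}$ and $B(G)$ is aspherical. In particular
$$\conn(B_0(G))=n,\qquad \coind(B_0(G))=n+1,\qquad \coind(B(G))=1.$$
\end{intro1}

These graphs are topologically $(n+2)$-chromatic and they are not even strongly topologically $4$-chromatic. The value $1$ is the smallest possible for a non-bipartite graph. From this we obtain the complete relationship between the two invariants.

\begin{intro2}
There exists a graph $G$ with $\coind(B(G))=a$ and $\coind(B_0(G))=b$ if and only if $(a,b)=(0,1)$ or $1\le a<b$.
\end{intro2}

The reason for the gap is that the coindex of $B(G)$ can be kept small by a fundamental group which the suspension does not see. To produce the required groups we apply the theorem of Kan and Thurston \cite{KT}, in the finite form given in \cite{BDH, Mau}, to a projective space.

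The computational complexity of the topological bounds is another of the problems collected in \cite[Section 9.2]{DM}. The same spaces settle it for the coindex of $B(G)$.

\begin{intro3}
Let $n\ge 2$. No algorithm distinguishes the graphs with $\coind(B(G))=1$ from the graphs with $\coind(B(G))=n$. This remains true for inputs which are known to satisfy $\chi(G)=\coind(B_0(G))+1=n+2$.
\end{intro3}

Section \ref{sectionprelim} contains the notation and the results that we quote. In Section \ref{sectionbox} we explain how to pass from spaces to graphs while controlling the chromatic number. The first two results are proved in Section \ref{sectionaspherical} and the third in Section \ref{sectionundec}.

\bigskip

\section{Preliminaries}\label{sectionprelim}

Graphs are finite and simple and have at least one edge. Complexes are finite simplicial complexes, and we use the same symbol for a complex and its realization. The barycentric subdivision of $K$ is denoted by $K'$, and $\conn(K)$ is the largest $k$ such that $K$ is $k$-connected. A connected complex is \textit{aspherical} if its universal cover is contractible.

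A \textit{$\Z_2$-complex} is a non-empty complex $K$ with a simplicial involution $x\mapsto -x$ which fixes no point of the realization. A \textit{$\Z_2$-map} is a continuous map which commutes with the involutions. Spheres carry the antipodal involution, and $\coind(K)$ is the largest $k$ for which there is a $\Z_2$-map $S^k\to K$. The suspension $\Sigma K$ is the join $K*S^0$, so its involution exchanges the two cones. A $\Z_2$-map $K\to L$ gives $\coind(K)\le \coind(L)$. If $K$ is $(k-1)$-connected then $\coind(K)\ge k$, and the Borsuk--Ulam theorem says that $\coind(S^k)=k$. See \cite{Mat} for these facts.

We use two standard results on homotopy equivalences. The first is the equivariant Whitehead theorem for free actions \cite{Bre}: a $\Z_2$-map between $\Z_2$-complexes which is a homotopy equivalence is a $\Z_2$-homotopy equivalence. The second is the gluing lemma. Suppose that $K=\bigcup K_i$ and $L=\bigcup L_i$ are finite unions of subcomplexes, and that $f:K\to L$ restricts to a homotopy equivalence $\bigcap_{i\in S}K_i\to \bigcap_{i\in S}L_i$ for every non-empty set of indices $S$. Then $f$ is a homotopy equivalence.

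A complex is \textit{flag} if every set of pairwise adjacent vertices is a simplex. The \textit{star} $\st(v)$ of a vertex consists of the simplices $\tau$ such that $\tau\cup\{v\}$ is a simplex. The \textit{star cluster} of a simplex $\sigma$ is $SC(\sigma)=\bigcup_{v\in\sigma}\st(v)$.

\begin{lema}[Barmak {\cite[Lemma 3.2]{Bar}}]\label{cluster}
In a flag complex, the star cluster of every simplex is contractible.
\end{lema}

A map $t:T\to L$ between connected complexes is \textit{acyclic} if it induces isomorphisms $H_*(T;t^*\mathcal{A})\to H_*(L;\mathcal{A})$ for every local coefficient system $\mathcal{A}$ on $L$. An acyclic map is surjective on fundamental groups.

\begin{teo}[Kan--Thurston, finite form \cite{BDH, Mau}]\label{kt}
For every finite connected complex $L$ there exist a finite aspherical complex $T$ and an acyclic map $t:T\to L$.
\end{teo}

The following universal property, which goes back to Quillen, will be needed only in the last section.

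\begin{teo}[{\cite[Proposition 3.1]{HH}}]\label{universal}
Let $t:T\to L$ be an acyclic map and let $f:T\to Y$ be a map to a complex. If the kernel of $\pi_1(t)$ is contained in the kernel of $\pi_1(f)$, then there is a map $s:L\to Y$ such that $st$ is homotopic to $f$.
\end{teo}

\bigskip

\section{From involutions to graphs}\label{sectionbox}

Let $G$ be a graph with vertex set $V$. For $A\subseteq V$ we write $CN(A)$ for the set of vertices adjacent to all the elements of $A$. In particular $CN(\emptyset)=V$. The \textit{neighborhood complex} $\N(G)$ consists of the sets $A$ with $CN(A)\neq\emptyset$. Take two disjoint copies $V^+$ and $V^-$ of $V$, and denote by $A^+$ and $A^-$ the corresponding copies of $A$.

\begin{defi}
The simplices of $B_0(G)$ are the sets $A^+\cup C^-$ with $A\subseteq CN(C)$. The subcomplex $B(G)$ consists of those for which both $CN(A)$ and $CN(C)$ are non-empty. The involution exchanges $v^+$ and $v^-$.
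\end{defi}

The next two propositions are due to Csorba \cite{Cso}. A result like the second was obtained independently by \v{Z}ivaljevi\'c \cite{Ziv}. We include proofs, since we will rely on the precise form of the graph in the second one.

\begin{prop}[Csorba]\label{susp}
For every graph $G$, the complex $B_0(G)$ is $\Z_2$-homotopy equivalent to $\Sigma B(G)$.
\end{prop}
\begin{proof}
The complex $B_0(G)$ is flag, and $V^+$ and $V^-$ are simplices of it. A simplex $A^+\cup C^-$ lies in $\st(v^+)$ if and only if $v\in CN(C)$. Thus it lies in $SC(V^+)$ if and only if $CN(C)\neq\emptyset$, and in $SC(V^-)$ if and only if $CN(A)\neq \emptyset$. It follows that
$$SC(V^+)\cup SC(V^-)=B_0(G),\qquad SC(V^+)\cap SC(V^-)=B(G).$$
The two star clusters are exchanged by the involution and they are contractible by Lemma \ref{cluster}. Extend the inclusion $B(G)\hookrightarrow SC(V^+)$ to the upper cone of $\Sigma B(G)$, and define the map on the lower cone by symmetry. This gives a $\Z_2$-map $\Sigma B(G)\to B_0(G)$, which is a homotopy equivalence by the gluing lemma.
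\end{proof}

\begin{defi}
Let $K$ be a $\Z_2$-complex. The vertices of the graph $G_K$ are the non-empty simplices of $K$. Two of them, $x$ and $y$, are adjacent if $x\subseteq -y$ or $x\supseteq -y$.
\end{defi}

This relation is symmetric. It has no loops, because $x$ and $-x$ are different simplices of the same dimension.

\begin{prop}[Csorba]\label{real}
For every $\Z_2$-complex $K$, the complex $B(G_K)$ is $\Z_2$-homotopy equivalent to $K$.
\end{prop}
\begin{proof}
Write $G=G_K$. For a non-empty set $S$ of simplices of $K$, let $Q(S)$ be the set of simplices comparable with all the members of $S$. The complex $\N(G)$ is the union of the full simplices on the sets $Q(\{y\})$, and $K'$ is the union of the subcomplexes that it induces on these sets.

We claim that if $Q(S)\neq\emptyset$, then the subcomplex of $K'$ induced on $Q(S)$ is a cone. Take $x\in Q(S)$ and let $S_0$ be the set of members of $S$ contained in $x$. If $S_0\neq\emptyset$, let $m$ be the union of its members. Then $m$ is a face of $x$ and it belongs to $Q(S)$. Any $y\in Q(S)$ either contains all the members of $S_0$ or is contained in one of them, so it is comparable with $m$. If $S_0=\emptyset$, let $m$ be the intersection of the members of $S$. It contains $x$ and belongs to $Q(S)$. Any $y\in Q(S)$ either is contained in all the members of $S$ or contains one of them, so again it is comparable with $m$. This proves the claim. By the gluing lemma, the inclusion $K'\hookrightarrow \N(G)$ is a homotopy equivalence.

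Next, $B(G)$ collapses to the copy of $\N(G)$ contained in $V^+$. Indeed, consider the non-empty sets $C$ with $CN(C)\neq\emptyset$ in order of decreasing size. When $C$ is reached, the only remaining maximal simplex which contains $C^-$ is $CN(C)^+\cup C^-$, and a collapse removes all the simplices which contain $C^-$. Therefore the simplicial map $K'\to B(G)$ given by $x\mapsto x^+$ is a homotopy equivalence.

Finally, $\sigma^+\cup(-\sigma)^-$ is a simplex of $B(G)$ for every simplex $\sigma$ of $K'$. Hence there is a map $K'\to B(G)$, linear on simplices, which sends each vertex $x$ to the midpoint of the edge $\{x^+,(-x)^-\}$. It is a $\Z_2$-map and it is linearly homotopic to $x\mapsto x^+$. Thus it is a $\Z_2$-homotopy equivalence.
\end{proof}

Subdividing $K$ gives control over the colorings of $G_K$. The argument is the usual one for Borsuk graphs.

\begin{lema}\label{fine}
Let $K$ be a $\Z_2$-complex which admits a $\Z_2$-map to $S^n$, and let $\ell\ge 3$. If $L$ is obtained from $K$ by sufficiently many barycentric subdivisions, then $\chi(G_L)\le n+2$ and $G_L$ has no odd cycle of length at most $\ell$.
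\end{lema}
\begin{proof}
Let $f:K\to S^n$ be a $\Z_2$-map and let $u_0,\ldots,u_{n+1}$ be the vertices of a regular simplex inscribed in $S^n$. There is $\delta>0$ such that $\max_i\langle p,u_i\rangle\ge\delta$ for every $p\in S^n$. Put $\varepsilon=\min\{2\delta,2/\ell\}$, and subdivide until the image of every simplex of $L$ has diameter less than $\varepsilon$. Let $p(x)$ be the image of the barycenter of $x$. If $x$ and $y$ are adjacent in $G_L$, then $x$ and $-y$ are faces of one simplex, so $\|p(x)+p(y)\|<\varepsilon$.

Color $x$ with an index $i$ such that $\langle p(x),u_i\rangle\ge\delta$. Two vertices $x,y$ of the same color satisfy $\|p(x)+p(y)\|\ge 2\delta$, so they are not adjacent. If $x_0,x_1,\ldots,x_m=x_0$ is a cycle with $m$ odd, then
$$2p(x_0)=\sum_{i=0}^{m-1}(-1)^i\big(p(x_i)+p(x_{i+1})\big).$$
Hence $2<m\varepsilon$, and $m>\ell$.
\end{proof}

\bigskip

\section{Aspherical box complexes}\label{sectionaspherical}

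The obstruction that we use to keep the coindex small is elementary.

\begin{lema}\label{torsion}
Let $X$ be a connected $\Z_2$-complex. If $\pi_1(X/\Z_2)$ is torsion-free, then $\coind(X)=1$.
\end{lema}
\begin{proof}
Since $X$ is connected, $\coind(X)\ge 1$. Suppose that there is a $\Z_2$-map $S^2\to X$, and consider the induced map $\RP^2\to X/\Z_2$. The image of a loop generating $\pi_1(\RP^2)$ lifts to a path in $X$ which joins a point $x$ with $-x$, so it is not null-homotopic. Its class is then an element of order $2$ in $\pi_1(X/\Z_2)$, a contradiction.
\end{proof}

The next result shows that, for a connected $\Z_2$-complex, the equivariant homotopy type of the suspension never forces the coindex to exceed $1$.

\begin{teo}\label{spaces}
Let $K$ be a connected $\Z_2$-complex. Then there exist an aspherical $\Z_2$-complex $X$ with $\coind(X)=1$ and a $\Z_2$-map $f:X\to K$ such that $\Sigma f$ is a $\Z_2$-homotopy equivalence.
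\end{teo}
\begin{proof}
After subdividing $K$, we may assume that $L=K/\Z_2$ is a simplicial complex. Let $t:T\to L$ be given by Theorem \ref{kt}, and let $X\to T$ be the pull-back of the double cover $K\to L$. With the lifted triangulation and the deck transformation, $X$ is a $\Z_2$-complex, and $t$ is covered by a $\Z_2$-map $f:X\to K$.

Let $\mathcal{A}$ be the local system on $L$ whose group at a point is the free abelian group on the fiber of $K\to L$. Then $H_*(K;\Z)=H_*(L;\mathcal{A})$ and $H_*(X;\Z)=H_*(T;t^*\mathcal{A})$. Since $t$ is acyclic, $f$ induces isomorphisms in integral homology. In particular $X$ is connected, and it is aspherical because it covers $T$. The suspensions $\Sigma X$ and $\Sigma K$ are simply connected, so $\Sigma f$ is a homotopy equivalence by Whitehead's theorem. Being a $\Z_2$-map, it is a $\Z_2$-homotopy equivalence.

The fundamental group of a finite aspherical complex is torsion-free \cite[Proposition 2.45]{Hat}. Since $X/\Z_2=T$, Lemma \ref{torsion} gives $\coind(X)=1$.
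\end{proof}

Taking $K=S^n$ we obtain the spaces asked for in \cite{DM}.

\begin{coro}\label{sphere}
For every $n\ge 1$ there is a finite $\Z_2$-complex of coindex $1$ whose suspension is $n$-connected and has coindex $n+1$.
\end{coro}

\begin{teo}\label{gap}
Let $n\ge 2$ and $\ell\ge 3$. There exists a graph $G$ with chromatic number $n+2$ and no odd cycle of length at most $\ell$, such that $B_0(G)$ is $\Z_2$-homotopy equivalent to $S^{n+1}$ and $B(G)$ is aspherical. In particular
$$\conn(B_0(G))=n,\qquad \coind(B_0(G))=n+1,\qquad \coind(B(G))=1.$$
\end{teo}
\begin{proof}
Let $X\to S^n$ be the $\Z_2$-map given by Theorem \ref{spaces} for $K=S^n$. By Lemma \ref{fine} we can subdivide $X$ so that $G=G_X$ is $(n+2)$-colorable and has no odd cycle of length at most $\ell$. By Proposition \ref{real}, $B(G)$ is $\Z_2$-homotopy equivalent to $X$, so it is aspherical and has coindex $1$. By Proposition \ref{susp}, $B_0(G)$ is $\Z_2$-homotopy equivalent to $\Sigma X$, and therefore to $S^{n+1}$. Then $\chi(G)\ge n+2$ by (\ref{chain}).
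\end{proof}

\begin{coro}\label{pairs}
There exists a graph $G$ with $\coind(B(G))=a$ and $\coind(B_0(G))=b$ if and only if $(a,b)=(0,1)$ or $1\le a<b$.
\end{coro}
\begin{proof}
By (\ref{chain}) we always have $0\le a<b$. An odd cycle through a vertex $v$ gives a path from $v^+$ to $v^-$ in $B(G)$, and therefore a $\Z_2$-map $S^1\to B(G)$. So if $a=0$, then $G$ is bipartite and (\ref{chain}) gives $b=1$.

For the converse, recall that the box complex $B(K_{a+2})$ of a complete graph is $\Z_2$-homotopy equivalent to $S^a$ \cite{Mat}. Complete graphs thus realize all the pairs $(a,a+1)$. Suppose that $1\le a<b-1$. Let $G$ be the graph of Theorem \ref{gap} for $n=b-1$, and let $H$ be the disjoint union of $G$ and $K_{a+2}$. Then $B(H)$ is the disjoint union of $B(G)$ and $B(K_{a+2})$, so its coindex is $a$. The coindex of $B_0(H)$ is at least $b$ because $B_0(G)\subseteq B_0(H)$, and it is at most $b$ because $\chi(H)=b+1$.
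\end{proof}

\begin{ej}
Let $G$ be one of the graphs of Theorem \ref{gap}. A graph homomorphism $H\to G$ induces a $\Z_2$-map $B(H)\to B(G)$. Hence there is no homomorphism to $G$ from any graph whose box complex $B(H)$ is simply connected. For instance, no Kneser graph of chromatic number at least $4$ maps to $G$. Nevertheless, the Borsuk--Ulam theorem determines the chromatic number of $G$ exactly.
\end{ej}

\begin{obs}
The fundamental group cannot be avoided in Corollary \ref{sphere}. If $X$ is simply connected and $\Sigma X$ is $n$-connected, then $X$ is $(n-1)$-connected by the Hurewicz theorem, and so $\coind(X)\ge n$.
\end{obs}

\bigskip

\section{Undecidability}\label{sectionundec}

We now modify the complex of Corollary \ref{sphere} in such a way that its fundamental group survives or dies according to whether a given word is trivial in an auxiliary group. Encoding a word problem by amalgamation is the classical technique of Adian and Rabin (see \cite[Chapter IV]{LS}). Here the point is that killing the group makes the coindex jump from $1$ to $n$.

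We need two facts from group theory. There exists a torsion-free finitely presented group with unsolvable word problem \cite{CM}. In a free product with amalgamation both factors embed, and every element of finite order is conjugate to an element of one of them \cite[Chapter IV]{LS}.

\begin{teo}\label{undec}
Let $n\ge 2$. No algorithm distinguishes the graphs with $\coind(B(G))=1$ from the graphs with $\coind(B(G))=n$. This remains true for inputs which are known to satisfy $\chi(G)=\coind(B_0(G))+1=n+2$.
\end{teo}
\begin{proof}
Fix an acyclic map $t:T\to\RP^n$ with $T$ finite and aspherical, and let $X\to T$ be the pull-back of $S^n\to \RP^n$. We saw in the proof of Theorem \ref{spaces} that $\coind(\Sigma X)=n+1$ and that $\Pi=\pi_1(T)$ is torsion-free. The kernel $N$ of $\pi_1(t)$ has index $2$ in $\Pi$, so it is finitely generated. Fix non-trivial elements $g_1,\ldots,g_r$ which generate it. Fix also a torsion-free group $U$ with unsolvable word problem, a finite presentation of $U$, and the corresponding presentation complex $D$.

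Given a word $w$ in the generators of $U$, let $Y_w$ be the space obtained from the wedge $T\vee D_1\vee\cdots\vee D_r$, where each $D_i$ is a copy of $D$, by attaching $r$ discs. The $i$-th disc is attached along $g_iw_i^{-1}$, where $w_i$ is the loop in $D_i$ which spells $w$. Since each $g_i$ lies in $N$, the map $t$ extends to a map $t_w:Y_w\to\RP^n$ which is constant on every $D_i$. Let $X_w\to Y_w$ be the pull-back of $S^n\to\RP^n$. It is connected because $\pi_1(t_w)$ is surjective. We have $\Z_2$-maps
$$X\hookrightarrow X_w\longrightarrow S^n,$$
and therefore $\coind(X_w)\le n$ and $\coind(\Sigma X_w)=n+1$.

Suppose that $w\neq 1$ in $U$. Then $w$ has infinite order, and so does every $g_i$. By van Kampen's theorem, $\pi_1(Y_w)$ is obtained from $\Pi$ by $r$ successive amalgamations with copies of $U$ along infinite cyclic subgroups. Hence it is torsion-free, and $\coind(X_w)=1$ by Lemma \ref{torsion}.

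Suppose now that $w=1$ in $U$. Then every $g_i$ is trivial in $\pi_1(Y_w)$, so the inclusion $T\hookrightarrow Y_w$ kills $N$. By Theorem \ref{universal} there is a map $s:\RP^n\to Y_w$ such that $st$ is homotopic to this inclusion. Then $t_wst$ is homotopic to $t$. Since $\pi_1(t)$ is surjective, $t_ws$ induces the identity on $\pi_1(\RP^n)=\Z_2$. The pull-back of $X_w\to Y_w$ along $s$ is therefore the non-trivial double cover of $\RP^n$, and $s$ is covered by a $\Z_2$-map $S^n\to X_w$. Thus $\coind(X_w)=n$.

It remains to pass effectively from $w$ to a graph. The complexes $T$ and $D$, edge paths representing the $g_i$ and a simplicial cocycle describing the cover $X\to T$ are finite data which do not depend on $w$. From them and $w$ one writes down a triangulation of $Y_w$ and its lift to $X_w$. Then one runs through the iterated barycentric subdivisions $L$ of $X_w$ until $G_L$ is found to be $(n+2)$-colorable. This search ends by Lemma \ref{fine}. Call the resulting graph $G_w$. By Propositions \ref{susp} and \ref{real},
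$$\coind(B(G_w))=\coind(X_w),\qquad \coind(B_0(G_w))=n+1,$$
and then $\chi(G_w)=n+2$ by (\ref{chain}). An algorithm as in the statement, applied to $G_w$, would decide whether $w=1$ in $U$.
\end{proof}

Since $n$ is arbitrary, the coindex cannot be approximated within any guarantee.

\begin{coro}
Let $\varphi:\mathbb{N}\to\mathbb{N}$ be any non-decreasing function. There is no algorithm which, given a graph $G$, returns a non-negative integer $m$ such that $m\le\coind(B(G))\le\varphi(m)$.
\end{coro}
\begin{proof}
Take $n>\max\{1,\varphi(1)\}$. Such an algorithm would return $m\le 1$ when the coindex is $1$ and $m\ge 2$ when it is $n$, contradicting Theorem \ref{undec}.
\end{proof}

The proof of Theorem \ref{undec} says nothing about computing the coindex of $B_0(G)$, which takes the same value on all the graphs $G_w$.

\begin{thebibliography}{99}

\bibitem{Bar} J.A. Barmak. \textit{Star clusters in independence complexes of graphs}. Adv. Math. 241 (2013), 33--57.

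\bibitem{BDH} G. Baumslag, E. Dyer and A. Heller. \textit{The topology of discrete groups}. J. Pure Appl. Algebra 16 (1980), 1--47.

\bibitem{Bre} G.E. Bredon. \textit{Equivariant cohomology theories}. Lecture Notes in Mathematics 34, Springer, 1967.

\bibitem{CM} D.J. Collins and C.F. Miller III. \textit{The word problem in groups of cohomological dimension 2}. In Groups St. Andrews 1997 in Bath I, London Math. Soc. Lecture Note Ser. 260, Cambridge Univ. Press, 1999, 211--218.

\bibitem{Cso} P. Csorba. \textit{Homotopy types of box complexes}. Combinatorica 27 (2007), 669--682.

\bibitem{DM} H.R. Daneshpajouh and F. Meunier. \textit{Box complexes: at the crossroad of graph theory and topology}. arXiv:2307.00299.

\bibitem{Hat} A. Hatcher. \textit{Algebraic topology}. Cambridge Univ. Press, 2002.

\bibitem{HH} J.-C. Hausmann and D. Husemoller. \textit{Acyclic maps}. Enseign. Math. (2) 25 (1979), 53--75.

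\bibitem{KT} D.M. Kan and W.P. Thurston. \textit{Every connected space has the homology of a $K(\pi,1)$}. Topology 15 (1976), 253--258.

\bibitem{Lov} L. Lov\'asz. \textit{Kneser's conjecture, chromatic number, and homotopy}. J. Combin. Theory Ser. A 25 (1978), 319--324.

\bibitem{LS} R.C. Lyndon and P.E. Schupp. \textit{Combinatorial group theory}. Springer, 1977.

\bibitem{Mat} J. Matou\v{s}ek. \textit{Using the Borsuk--Ulam theorem}. Springer, 2003.

\bibitem{MZ} J. Matou\v{s}ek and G.M. Ziegler. \textit{Topological lower bounds for the chromatic number: a hierarchy}. Jahresber. Deutsch. Math.-Verein. 106 (2004), 71--90.

\bibitem{Mau} C.R.F. Maunder. \textit{A short proof of a theorem of Kan and Thurston}. Bull. London Math. Soc. 13 (1981), 325--327.

\bibitem{ST} G. Simonyi and G. Tardos. \textit{Local chromatic number, Ky Fan's theorem, and circular colorings}. Combinatorica 26 (2006), 587--626.

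\bibitem{STV} G. Simonyi, G. Tardos and S.T. Vre\'cica. \textit{Local chromatic number and distinguishing the strength of topological obstructions}. Trans. Amer. Math. Soc. 361 (2009), 889--908.

\bibitem{Ziv} R.T. \v{Z}ivaljevi\'c. \textit{WI-posets, graph complexes and $\Z_2$-equivalences}. J. Combin. Theory Ser. A 111 (2005), 204--223.

\end{thebibliography}

\end{document}
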